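\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\SPAN}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Absence of internal mode for the Zakharov system]
{A short proof that small solitary waves of the 1D Zakharov system have no internal mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martel and Rialland showed that small solitary waves of the one-dimensional Zakharov system have no internal mode. We give a short proof of their theorem, based on pointwise bounds for ordinary differential equations with constant coefficients. It needs no virial identity and no coercivity estimate, and it shows how the smallness condition depends on the speed of the wave.
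\end{abstract}

\maketitle

\section{Introduction and main result}

The scalar Zakharov system on the line,
\begin{equation}\label{ZL}
\left\{\begin{aligned}
i\partial_t u&=-\partial_x^2u-nu\\
\partial_t n&=-\partial_x v\\
\partial_t v&=-\partial_x n+\partial_x(|u|^2)
\end{aligned}\right.
\end{equation}
couples a complex field $u$ to a real acoustic wave $(n,v)$. It models Langmuir waves in a plasma \cite{Za,SuSu}. Let
\[
Q(y)=\frac{\sqrt2}{\cosh y},\qquad\text{so that}\qquad Q''=Q-Q^3,\quad (Q')^2=Q^2-\tfrac12Q^4 .
\]
To each frequency $\omega>0$ and each speed $\beta\in(-1,1)$ corresponds the solitary wave
\begin{equation}\label{sol}
u=\sqrt{\omega(1-\beta^2)}\,Q(y)e^{i\Gamma},\qquad n=\omega Q^2(y),\qquad v=\beta\omega Q^2(y),
\end{equation}
where $y=\sqrt\omega(x-\beta t)$ and $\Gamma=(\omega-\frac14\beta^2)t+\frac12\beta x$. These waves are orbitally stable \cite{Oh,Wu}.

A first step towards their asymptotic stability is to decide whether the linearised flow has time-periodic solutions besides those produced by the symmetries. Such solutions are called internal modes. The question is delicate for small $\omega$, because \eqref{ZL} is then close to the cubic Schr\"odinger equation, whose linearised operator has a resonance at the edge of the continuous spectrum. A perturbation may or may not turn this resonance into an eigenvalue \cite{PKA}. Both situations occur for semilinear perturbations: see \cite{Ma1,GR1} for models without internal mode and \cite{Ma2,GR2} for models with one. For the Zakharov system, the question was settled by Martel and Rialland \cite{MR}. Our aim is to prove their result by a shorter and more elementary argument.

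Following \cite{MR}, set $s=\omega t$ and write a solution close to \eqref{sol} as
\begin{gather*}
u=\sqrt{\omega(1-\beta^2)}\,(Q+U_1+iU_2)e^{i\Gamma},\\
n=\omega(Q^2+2QU_1+N),\qquad v=\omega(\beta Q^2+2\beta QU_1+V),
\end{gather*}
with real functions $U_1,U_2,N,V$ of $(s,y)$. In terms of the operators
\[
L_+=-\partial_y^2+1-3Q^2,\qquad L_-=-\partial_y^2+1-Q^2,
\]
the linearised equations read
\begin{equation}\label{LinZ}
\left\{\begin{aligned}
\partial_sU_1&=L_-U_2\\
\partial_sU_2&=-L_+U_1+QN\\
\sqrt\omega\,\partial_s(N+2QU_1)&=\beta\partial_yN-\partial_yV\\
\sqrt\omega\,\partial_s(V+2\beta QU_1)&=-\partial_yN+\beta\partial_yV .
\end{aligned}\right.
\end{equation}
The following statement is \cite[Theorem 1]{MR}, with the dependence on $\beta$ made explicit.

\begin{theorem}\label{thmPer}
There is an absolute constant $c>0$ with the following property. Let $\beta\in(-1,1)$ and $0<\omega\leqslant c(1-|\beta|)^2$. The time-periodic solutions of \eqref{LinZ} in $C^0(\R,H^1(\R)^2\times L^2(\R)^2)$ are exactly
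\[
(U_1,U_2,N,V)=(a_1Q',a_2Q,0,0),\qquad a_1,a_2\in\R .
\]
\end{theorem}

It is enough to treat one time frequency $\lambda\in\R$ at a time, as explained in the Appendix. The complex function $e^{i\lambda s}(f,ig,p,q)(y)$ solves \eqref{LinZ} when
\begin{equation}\label{IM1}
\left\{\begin{aligned}
L_-g&=\lambda f\\
L_+f&=\lambda g+Qp
\end{aligned}\right.
\end{equation}
and
\begin{equation}\label{IM2}
\left\{\begin{aligned}
q'-\beta p'&=-i\lambda\sqrt\omega\,(p+2Qf)\\
p'-\beta q'&=-i\lambda\sqrt\omega\,(q+2\beta Qf).
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{thmIM}
Let $\beta$ and $\omega$ be as in Theorem~\ref{thmPer}, let $\lambda\in\R$, and let $(f,g,p,q)\in H^1(\R;\C)^2\times L^2(\R;\C)^2$ solve \eqref{IM1}-\eqref{IM2}.
\begin{itemize}
\item If $\lambda=0$, then $f\in\SPAN(Q')$, $g\in\SPAN(Q)$ and $p=q=0$.
\item If $\lambda\neq0$, then $f=g=p=q=0$.
\end{itemize}
\end{theorem}

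The real formulation in \cite[Theorem 2]{MR} corresponds to $f=C_1-iS_1$, $g=-S_2-iC_2$, $p=C_N-iS_N$ and $q=C_V-iS_V$.

\begin{remark}\label{rk:res}
We also recover the absence of threshold resonance observed in \cite[Remark~2]{MR}. For $\beta$ and $\omega$ as above and $\lambda=1$, a solution of \eqref{IM1}-\eqref{IM2} whose components are bounded and have derivatives in $L^2$ is zero. This is checked in \S\ref{S:res}.
\end{remark}

\begin{remark}\label{rk:comp}
We take three ideas from \cite{MR}: to bound $\lambda$ first, to remove the potentials by the factorisation of \cite{CGNT,Ma1}, and to draw orthogonality relations from the decay of the acoustic part. The proof in \cite{MR} then relies on a localised Pohozaev identity for large $\lambda$, on the coercivity of $L_\pm$ for small $\lambda$, and on a series of weighted estimates and a localised virial argument in between. Two changes allow us to avoid these steps.

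First, we work with $\chi=\lambda^{-1}Q(g/Q)'$ and never estimate $g$ in the transformed problem. The orthogonality relations then say that the Fourier transform of $Q\chi$ has two zeros near the origin, and these fix the only two constants lost in the transformation. No estimate degenerates as $\lambda\to0$, so small eigenvalues need no separate treatment.

Second, both multiplier arguments are replaced by one pointwise bound, Lemma~\ref{lemODE}. For large $\lambda$ we use it in a weighted supremum norm, a device that goes back to Bielecki \cite{Bi}.

The unknown $\chi$ is a weighted gradient of the linearised phase. For the Schr\"odinger equation, it appears in \cite{CGNT} and in the study of embedded eigenvalues in \cite{Kim}. Integration from infinity is also a standard tool for that problem; see for instance \cite{CGP}.
\end{remark}

\subsection*{Notation}
The norm of $L^r(\R)$ is written $\|\cdot\|_r$. The constants implied by $\lesssim$ and $O(\cdot)$ are absolute; in particular they do not depend on $\beta$, $\omega$, $\lambda$ or the solution. We set
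\[
\eta=\frac{\sqrt\omega}{1-|\beta|},
\]
so that the assumption on $\omega$ is $\eta\leqslant\sqrt c$.

\section{Basic properties of the operators}

Let $T=\tanh y=-Q'/Q$ and
\[
S=\partial_y+T=Q\partial_yQ^{-1},\qquad S^*=-\partial_y+T=-Q^{-1}\partial_yQ,\qquad M=-\partial_y^2+1 ,
\]
where products are compositions of operators. The next lemma is a form of the identity $S^2L_+L_-=M^2S^2$ of \cite[Lemma 2]{Ma1} (see also \cite{CGNT}). We include its verification.

\begin{lemma}\label{lemfac}
One has $L_-=S^*S$ and $S^2L_+S^*=M^2S$.
\end{lemma}

\begin{proof}
From $T'=1-T^2=\frac12Q^2$ we get $S^*S=L_-$ and $SS^*=M$. Since $L_+=S^*S-2Q^2$ and $SQ^2S^*=-Q\partial_y^2Q$, it follows that
\[
S^2L_+S^*=S(M^2+2Q\partial_y^2Q)=SM^2+2Q\partial_y^3Q .
\]
On the other hand, the Leibniz rule and the equations of $Q$ give
\begin{align*}
M^2S-SM^2&=4T'\partial_y^3+6T''\partial_y^2+4(T'''-T')\partial_y+T''''-2T''\\
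&=2Q\left(Q\partial_y^3+3Q'\partial_y^2+3Q''\partial_y+Q'''\right)=2Q\partial_y^3Q .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lemODE}
Let $\mu\in\R$ and $\kappa=\sqrt{|\mu|}$. Let $\varphi\in H^2(\R)$ be such that $F=-\varphi''+\mu\varphi$ belongs to $L^1(\R)$.
\begin{itemize}
\item[(i)] If $\mu>0$, then $\varphi=\frac1{2\kappa}e^{-\kappa|\cdot|}*F$. In particular, $\|\varphi\|_1\leqslant\mu^{-1}\|F\|_1$.
\item[(ii)] If $\mu\leqslant0$, then $\kappa|\varphi(y)|\leqslant\int_y^{\infty}|F|$ for all $y\in\R$.
\item[(iii)] For every $\mu\in\R$, $\|\varphi'\|_\infty\leqslant\|F\|_1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\mu>0$, (i) is the usual Green formula, and its derivative gives (iii). For $\mu\leqslant0$, we have
\[
\left(e^{\pm i\kappa y}(\varphi'\mp i\kappa\varphi)\right)'=-e^{\pm i\kappa y}F .
\]
As $\varphi$ and $\varphi'$ vanish at infinity, $|(\varphi'\mp i\kappa\varphi)(y)|\leqslant\int_y^\infty|F|$ for both signs. This gives (ii) and (iii).
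\end{proof}

\section{Proof of the absence of internal mode}

Let $(\lambda,f,g,p,q)$ be as in Theorem~\ref{thmIM}. Then $(-\lambda,\bar f,-\bar g,\bar p,\bar q)$ is also a solution, so we may assume $\lambda\geqslant0$.

\subsection{The acoustic subsystem}\label{S:ac}
Set
\[
p_\pm=\frac{p\pm q}{2(1\pm\beta)},\qquad k_\pm=\pm\frac{\lambda\sqrt\omega}{1\mp\beta},\qquad \delta=\max(|k_+|,|k_-|)=\lambda\eta ,
\]
so that $p=(1+\beta)p_++(1-\beta)p_-$. The sum and the difference of the equations \eqref{IM2} are
\begin{equation}\label{ac}
p_\pm'=-ik_\pm(p_\pm+Qf).
\end{equation}
By \eqref{IM1}, \eqref{ac} and induction, $f,g,p_\pm\in H^m(\R)$ for all $m$. In particular, $p_\pm$ vanishes at infinity. Integrating $(e^{ik_\pm y}p_\pm)'=-ik_\pm e^{ik_\pm y}Qf$ over $(y,\infty)$ and over $\R$, we obtain
\begin{equation}\label{pbound}
|p_\pm(y)|\leqslant\delta\int_y^\infty Q|f|
\end{equation}
and
\begin{equation}\label{ortho}
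k_\pm\int_\R e^{ik_\pm y}Qf\dd y=0 .
\end{equation}

\subsection{The case $\lambda=0$}
Here \eqref{pbound} gives $p=q=0$, hence $L_+f=L_-g=0$. We have $L_+Q'=L_-Q=0$. Each of the two kernels has dimension one, because the Wronskian of two $H^2$ solutions is constant and vanishes at infinity. This proves the first assertion of Theorem~\ref{thmIM}.

From now on, $\lambda>0$. It suffices to prove that $f=0$, since \eqref{pbound} then gives $p=q=0$ and \eqref{IM1} gives $g=0$.

\subsection{Upper bound on the eigenvalue}\label{S:up}
We claim that there is an absolute constant $\Lambda\geqslant2$ such that $f=0$ whenever $\eta\leqslant1$ and $\lambda>\Lambda$.

Assume $\eta\leqslant 1$ and $\lambda\geqslant2$, and define
\[
\theta(y)=\exp\left(-\frac{\sqrt\lambda}2\int_0^yQ\right),\qquad X=\sup_\R\frac{|f|+|g|}\theta .
\]
Since $Q$ is integrable, $\theta$ is bounded below and $X$ is finite. Since $\theta'=-\frac12\sqrt\lambda\,Q\theta$ and $Q\leqslant\sqrt2$,
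\begin{equation}\label{theta}
\int_y^\infty Q\theta\leqslant\frac{2\theta(y)}{\sqrt\lambda},\qquad \theta(z)\leqslant\theta(y)\,e^{\sqrt{\lambda/2}\,|y-z|}.
\end{equation}
By \eqref{pbound}, \eqref{theta} and $\delta\leqslant\lambda$, we have $|p|\lesssim\sqrt\lambda\,X\theta$. The system \eqref{IM1} can thus be written
\[
(M\mp\lambda)(f\pm g)=F_\pm,\qquad F_\pm=3Q^2f\pm Q^2g+Qp,\qquad |F_\pm|\lesssim\sqrt\lambda\,XQ\theta .
\]
We apply Lemma~\ref{lemODE}(ii) to $f+g$ and Lemma~\ref{lemODE}(i) to $f-g$. Using \eqref{theta}, we find
\begin{align*}
|(f+g)(y)|&\lesssim X\int_y^\infty Q\theta\lesssim\frac{X\theta(y)}{\sqrt\lambda},\\
|(f-g)(y)|&\lesssim X\int_\R e^{-\sqrt\lambda|y-z|}\theta(z)\dd z\lesssim\frac{X\theta(y)}{\sqrt\lambda}.
\end{align*}
Hence $X\lesssim X/\sqrt\lambda$, and the claim follows.

In the rest of the proof, $0<\lambda\leqslant\Lambda$ and $\eta\leqslant1/\Lambda$, so that $\delta\leqslant\Lambda\eta\leqslant1$.

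\subsection{The transformed equation}\label{S:tr}
Define
\[
\chi=\lambda^{-1}Sg,\qquad w=S\chi,\qquad j=Q\chi .
\]
The first line of \eqref{IM1} becomes $f=S^*\chi$, that is,
\begin{equation}\label{fj}
Qf=-j' .
\end{equation}
We apply $S^2$ to the second line. By Lemma~\ref{lemfac} and $S^2(Qp)=Qp''$, this gives $M^2w=\lambda^2w+Qp''$, or
\[
(M+\lambda)(M-\lambda)w=Qp'' .
\]
Now use Lemma~\ref{lemODE}(iii) with $\mu=1-\lambda$, then Lemma~\ref{lemODE}(i) with $\mu=1+\lambda$:
\begin{equation}\label{K1}
\|w'\|_\infty\leqslant\|(M-\lambda)w\|_1\leqslant\|Qp''\|_1 .
\end{equation}

Next, we express $\chi$ in terms of $w$. Set
\[
c_0=\frac{\chi(0)}{Q(0)},\qquad c_1=w(0),\qquad K=\|w'\|_\infty,\qquad Y=|c_0|+|c_1|+K .
\]
We have $(\chi/Q)'=w/Q$, $|w(y)-c_1|\leqslant K|y|$ and $Q(y)\int_0^yQ^{-1}=T(y)$. Therefore
\begin{equation}\label{chi}
|\chi-c_0Q-c_1T|\leqslant K|y| .
\end{equation}
Thus $|\chi|+|w|+|w'|\lesssim Y(1+|y|)$. Since $\chi'=w-T\chi$ and $j'=Q(w-2T\chi)$, we deduce
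\begin{equation}\label{jbound}
|j|+|j'|+|j''|\lesssim Y(1+|y|)Q .
\end{equation}
By \eqref{fj}, \eqref{jbound} and \eqref{pbound}, $\|p_\pm\|_\infty\lesssim\delta Y$. By \eqref{ac} and its derivative, the same bound holds for $p_\pm'=-ik_\pm(p_\pm-j')$ and then for $p_\pm''=-ik_\pm(p_\pm'-j'')$. So \eqref{K1} yields
\begin{equation}\label{K2}
K\lesssim\delta Y .
\end{equation}

\subsection{Almost orthogonality and conclusion}\label{S:end}
It remains to estimate $c_0$ and $c_1$. Let
\[
J(k)=\int_\R e^{iky}j(y)\dd y .
\]
By \eqref{jbound}, $|J'|+|J''|\lesssim Y$ on $\R$. By \eqref{ortho}, \eqref{fj} and an integration by parts, $J(k_+)=J(k_-)=0$, where $-\delta\leqslant k_-<0<k_+\leqslant\delta$. In particular, $J'$ has mean zero on $[k_-,k_+]$. Consequently,
\[
|J(0)|+|J'(0)|\lesssim\delta Y .
\]
On the other hand, $Q^2$ is even and $QT=-Q'$ is odd, so \eqref{chi} gives
\[
J(0)=c_0\int_\R Q^2+O(K),\qquad J'(0)=ic_1\int_\R Q+O(K).
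\]
Together with \eqref{K2}, these relations show that $|c_0|+|c_1|\lesssim\delta Y$, and so
\[
Y\lesssim\delta Y\leqslant\Lambda\eta\,Y .
\]
If $\eta$ is smaller than a suitable absolute constant, then $Y=0$. By \eqref{jbound} and \eqref{fj}, $f=0$. Theorem~\ref{thmIM} is proved.

\begin{remark}
The two terms in \eqref{chi} come from the limit $\omega=0$. The function $\chi=Q$ corresponds to the translation mode $f=-2Q'$. The function $\chi=T$ corresponds to the resonance $(\lambda,f,g)=(1,1-Q^2,1)$ of the cubic Schr\"odinger equation. The two zeros of $J$ exclude both at once.
\end{remark}

\subsection{Absence of resonance}\label{S:res}
Let $\lambda=1$ and let $(f,g,p,q)$ be as in Remark~\ref{rk:res}. Since $k_\pm\neq0$, equation \eqref{ac} shows that $p_\pm\in H^1(\R)$, so \eqref{pbound} and \eqref{ortho} hold. Differentiating \eqref{IM1} and \eqref{ac}, we get $f',g',p_\pm\in H^m(\R)$ for all $m$, and hence $w'\in H^m(\R)$ for all $m$. Lemma~\ref{lemODE}(i) therefore applies to $(M-1)w=-w''$, and $w'$ vanishes at infinity. Thus
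\[
\|w'\|_\infty\leqslant\|w''\|_1\leqslant\|Qp''\|_1 ,
\]
which is \eqref{K1}. The remainder of \S\ref{S:tr} and \S\ref{S:end} applies without change and gives $f=0$, then $p=q=g=0$.

\section*{Appendix}

We deduce Theorem~\ref{thmPer} from Theorem~\ref{thmIM}. Let $\mathbf U=(U_1,U_2,N,V)$ be a $\tau$-periodic solution of \eqref{LinZ}, continuous with values in $H^1(\R)^2\times L^2(\R)^2$. For $m\in\Z$, set $\lambda_m=2\pi m/\tau$ and
\[
(f_m,ig_m,p_m,q_m)=\frac1\tau\int_0^\tau e^{-i\lambda_ms}\,\mathbf U(s)\dd s\in H^1(\R;\C)^2\times L^2(\R;\C)^2 .
\]
Paired with a test function of $y$, each line of \eqref{LinZ} takes the form $A'(s)=B(s)$, with $A$ and $B$ continuous and $\tau$-periodic. Then $A$ is of class $C^1$, and the $m$-th Fourier coefficient of $B$ is $i\lambda_m$ times that of $A$. This means that $(f_m,g_m,p_m,q_m)$ solves \eqref{IM1}-\eqref{IM2} with $\lambda=\lambda_m$.

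By Theorem~\ref{thmIM}, all the coefficients with $m\neq0$ vanish. A continuous periodic function is determined by its Fourier coefficients, so $\mathbf U$ equals its mean. By the case $\lambda=0$, this mean is $(a_1Q',a_2Q,0,0)$, and $a_1,a_2$ are real because $\mathbf U$ is. Conversely, these functions solve \eqref{LinZ}, since $L_+Q'=L_-Q=0$.

\begin{thebibliography}{99}

\bibitem{Bi} A. Bielecki, \emph{Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III \textbf{4} (1956), 261--264.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. \textbf{39} (2007), 1070--1111.

\bibitem{CGP} C. Collot, P. Germain and E. Pacherie, \emph{Absence of embedded spectrum for nonlinear Schr\"odinger equations linearized around one dimensional ground states}, arXiv:2503.02957.

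\bibitem{Kim} T. Kim, \emph{Absence of non-threshold embedded eigenvalues for nonlinear Schr\"odinger equations}, arXiv:2610.26111.

\bibitem{Ma1} Y. Martel, \emph{Asymptotic stability of solitary waves for the 1D cubic-quintic Schr\"odinger equation with no internal mode}, Probab. Math. Phys. \textbf{3} (2022), 839--867.

\bibitem{Ma2} Y. Martel, \emph{Asymptotic stability of small standing solitary waves of the one-dimensional cubic-quintic Schr\"odinger equation}, arXiv:2312.11016.

\bibitem{MR} Y. Martel and G. Rialland, \emph{Non-existence of internal mode for small solitary waves of the 1D Zakharov system}, arXiv:2511.01116.

\bibitem{Oh} M. Ohta, \emph{Stability of solitary waves for the Zakharov equations in one space dimension}, RIMS K\^oky\^uroku \textbf{908} (1995).

\bibitem{PKA} D. E. Pelinovsky, Y. S. Kivshar and V. V. Afanasjev, \emph{Internal modes of envelope solitons}, Phys. D \textbf{116} (1998), 121--142.

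\bibitem{GR1} G. Rialland, \emph{Asymptotic stability of solitary waves for the 1D near-cubic non-linear Schr\"odinger equation in the absence of internal modes}, arXiv:2310.01019.

\bibitem{GR2} G. Rialland, \emph{Asymptotic stability of solitons for near-cubic NLS equation with an internal mode}, arXiv:2404.13980.

\bibitem{SuSu} C. Sulem and P.-L. Sulem, \emph{The nonlinear Schr\"odinger equation. Self-focusing and wave collapse}, Applied Mathematical Sciences 139, Springer, 1999.

\bibitem{Wu} Y. Wu, \emph{Orbital stability of solitary waves of Zakharov system}, J. Math. Phys. \textbf{35} (1994), 2413--2422.

\bibitem{Za} V. E. Zakharov, \emph{Collapse of Langmuir waves}, Sov. Phys. JETP \textbf{35} (1972), 908--914.

\end{thebibliography}

\end{document}
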